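\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\sm}{\mathsf m}
\newcommand{\sL}{\mathsf L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Borel summation and uniform asymptotics for\\
discrete Hardy--Rellich constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

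\begin{document}
\maketitle

\begin{abstract}
Let $C_\ell(N)$ be the best constant in the Hardy--Rellich inequality of
order $\ell$ on $\Z^N$. Three terms of its large-$N$ expansion are known for
fixed $\ell$, and seven for $\ell=1$. We obtain the complete expansion, with
rational coefficients given by an explicit recursion, and prove that it
determines the constant exactly: for every $\ell$ and all sufficiently large
$N$, the number $C_\ell(N)$ is the Borel sum of its asymptotic series. We also
remove the assumption that the order is fixed. After division by an explicit
factor built from lattice Green functions, $C_\ell(N)$ has a complete
expansion that is uniform over all pairs $(\ell,N)$ for which the inequality
holds. The proofs use a product bound for singular weights on the torus and
an analytic continuation in the dimension, which rests on the Lee--Yang
property of a rotator chain.
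\end{abstract}

\section{Introduction and main results}

A Hardy--Rellich inequality bounds an inverse-power potential by a power of
the Laplacian. In Euclidean space, for $N>2\ell$, it reads
\[
 \ip{f}{(-\Delta)^\ell f}
 \geq4^\ell\frac{\Gamma(\frac{N+2\ell}4)^2}{\Gamma(\frac{N-2\ell}4)^2}
 \int_{\mathbb R^N}\frac{|f|^2}{|x|^{2\ell}}\,dx,
 \qquad f\in C_c^\infty(\mathbb R^N),
\]
and the constant is sharp \cite{DaviesHinz,Yafaev}. We study its lattice
counterpart. Let $(L_Nu)(n)=2Nu(n)-\sum_{|n'-n|=1}u(n')$ on $\Z^N$ and, for an
integer $\ell\geq1$, put
\begin{equation}\label{eq:C}
 C_\ell(N)=\inf_{\substack{u\in C_c(\Z^N)\setminus\{0\}\\u(0)=0}}
 \frac{\ip{u}{L_N^\ell u}}{\sum_{n\ne0}|n|^{-2\ell}|u(n)|^2}.
\end{equation}
The power $L_N^\ell$ is taken on the whole lattice.

For $\ell=1$ and $N\geq3$, Lizama \cite{LizamaLow} and Alpay \cite{Alpay}
showed that \eqref{eq:C} equals the Euclidean constant exactly when $N\leq8$.
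In high dimension the available results are approximations. Gupta
\cite{Gupta2023} found the growth rate $N^\ell$, and Gupta \cite{Gupta2026} and
Huang--Ye \cite{HuangYe} proved that $C_\ell(N)\sim(2N)^\ell$. Lizama
\cite{Lizama} then obtained
\begin{equation}\label{eq:three}
 C_\ell(N)=2^\ell N^\ell+\gamma_\ell N^{\ell-1}+\delta_\ell N^{\ell-2}
 +O_\ell(N^{\ell-3})
\end{equation}
with explicit $\gamma_\ell$ and $\delta_\ell$. For $\ell=1$, the later paper
\cite{LizamaBG} continues the expansion through $N^{-5}$ and gives a rational
approximation with an explicit error for $N\geq50$. In all these asymptotic
results $\ell$ is fixed; uniformity in $\ell$ is posed as an open problem in
\cite[Section~8]{Lizama}.

Our first theorem gives every term of the expansion and recovers the exact
constant from these terms.

\begin{theorem}\label{thm:borel}
For every $\ell\geq1$ there are rational numbers
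$a_0(\ell)=1,a_1(\ell),\ldots$, generated by the recursion
\eqref{eq:recursion}, and constants $A_\ell$ and $N_0(\ell)$ such that
\begin{equation}\label{eq:gevrey}
 \bigg|\frac{C_\ell(N)}{(2N)^\ell}-\sum_{k<K}\frac{a_k(\ell)}{N^k}\bigg|
 \leq\frac{A_\ell^K\,K!}{N^K}
 \qquad(K\geq1,\ N\geq N_0(\ell)).
\end{equation}
The series $\mathcal B_\ell(s)=\sum_{k\geq0}a_k(\ell)s^k/k!$ converges near
$s=0$ and continues analytically to a neighbourhood of $[0,\infty)$, with at
most exponential growth. For every integer $N\geq N_0(\ell)$,
\begin{equation}\label{eq:borel}
 C_\ell(N)=2^\ell N^{\ell+1}\int_0^\infty e^{-Ns}\mathcal B_\ell(s)\,ds.
\end{equation}
\end{theorem}

For instance, the Rellich constant satisfies
\begin{equation}\label{eq:C2}
 C_2(N)=4N^2-\frac{46}3N-\frac{7729}{540}-\frac{3808681}{48600\,N}+O(N^{-2}).
\end{equation}
Taking $K$ to be a small multiple of $N$ in \eqref{eq:gevrey} leaves an
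exponentially small error, and \eqref{eq:borel} leaves none. For comparison,
Borel summability in the inverse dimension is known for the critical point of
the spherical model, which is a single explicit integral \cite{GerberFisher}.
For the connective constant of the self-avoiding walk, Graham \cite{Graham}
proved the analogue of \eqref{eq:gevrey} and conjectured the analogue of
\eqref{eq:borel}.

The second theorem allows $\ell$ to depend on $N$ arbitrarily. Integrals over
the torus $\T^N$ are taken with respect to normalized Lebesgue measure. Set
\[
 \xi(x)=\frac1N\sum_{j=1}^N\cos x_j,\qquad \rho=1-\xi,\qquad
 g_p=\int_{\T^N}\rho^{-p}\in[1,\infty].
\]
Thus $g_p$ is the diagonal value of the Green function of $(L_N/2N)^p$. It is
finite exactly when $2p<N$. Let $\sm=I_1/I_0$ be the ratio of modified Bessel
functions.

\begin{theorem}\label{thm:uniform}
We have $C_\ell(N)>0$ if and only if $2\ell<N$ or $2\ell=N+1$. For all such
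pairs and every $K\geq1$,
\begin{equation}\label{eq:uniform}
 C_\ell(N)=\frac{(2N)^{\ell-1}}{g_{\ell-2}-g_{\ell-1}^2/g_\ell}
 \bigg(\sum_{k<K}\frac{b_k(\ell)}{N^k}+O_K(N^{-K})\bigg),
\end{equation}
where the implied constant depends only on $K$, and $1/\infty=0$. The
coefficients are rational, $b_0=1$, $b_1(\ell)=-\ell^2/(2^\ell-1)$, and each
$b_k$ with $k\geq1$ decays faster than any power of $\ell$. Moreover,
uniformly for $1\leq\ell<N/2$,
\begin{equation}\label{eq:bessel}
 C_\ell(N)=\frac{d^{3/2}}{2\sm'(\beta_0)}
 \bigl(2N(1-\sm(\beta_0))\bigr)^\ell
 \bigg(\frac{e^{\beta_0\sm(\beta_0)}}{I_0(\beta_0)}\bigg)^N
 \bigl(1+O(N^{-1})\bigr),
\end{equation}
where $\beta_0>0$ is the unique solution of $\beta_0(1-\sm(\beta_0))=\ell/N$
and $d=1-\beta_0\sm'(\beta_0)/(1-\sm(\beta_0))$.
\end{theorem}

The prefactor in \eqref{eq:uniform} is the best constant when the weight is
retained only on $\{|n|=1\}$. Formula \eqref{eq:bessel} shows where the law
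$C_\ell(N)\sim(2N)^\ell$ ends: if $\ell^2/N\to\kappa$, then
$C_\ell(N)/(2N)^\ell\to e^{-\kappa/4}$.

Both proofs start from a duality that turns $(2N)^\ell/C_\ell(N)$ into the norm
of a bounded operator on the torus. Fourier methods for this problem go back to
\cite{KapitanskiLaptev,Gupta2023}, and negative powers of $\rho$ are used in
\cite{Gupta2026}. From \cite{Lizama} we take the decomposition of the first
shell by symmetry and the description of invariant functions by partitions.

The main new step is the continuation to complex $N$. Each term of a resolvent
series for the constant is an integral of $N$th powers of partition functions
of a one-dimensional rotator chain. We show that these partition functions have
no zeros in a domain whose size does not depend on the length of the chain.
This allows us to rotate contours, sum the series on a half-plane $\Re N>N_0$,
and apply the Nevanlinna--Sokal theorem \cite{Sokal}.

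Sections~2--4 prove Theorem~\ref{thm:uniform} and construct the coefficients.
Sections~5--7 prove Theorem~\ref{thm:borel}. The appendix contains a Laplace
estimate for the first shell and the first steps of the recursion.

\section{Operator framework and confinement}

Let $S=-\sum_j\partial_j^2$ on $L^2(\T^N)$, let $\Pi_s$ be the projection onto
the frequencies with $|n|^2=s$, and put $Q=I-\Pi_0-\Pi_1$. We call
$\operatorname{ran}\Pi_1$ the first shell. Write $\cH_0$ for the functions of
mean zero and $\mathcal P_0$ for the trigonometric polynomials in $\cH_0$. A
function is \emph{invariant} if it is unchanged by signed permutations of the
coordinates. Set
\[
 z=\frac{C_\ell(N)}{(2N)^\ell},\qquad
 \cE[f]=\inf_{a\in\mathbb C}\int\rho^{-\ell}|f-a|^2\in[0,\infty].
\]
In Sections~2--4 and the appendix, $c$ and $C$ are positive constants that
depend on neither $\ell$ nor $N$.

We begin with a Birman--Schwinger form of \eqref{eq:C}.

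\begin{lemma}\label{lem:duality}
For all $\ell$ and $N$, we have
$z^{-1}=\sup_{0\ne f\in\mathcal P_0}\cE[f]/\ip{S^\ell f}{f}$.
\end{lemma}

\begin{proof}
The symbol of $L_N$ is $2N\rho$. By Parseval's identity,
\[
 \frac1z=\sup_{u\in\mathcal P_0}\frac{\ip{S^{-\ell}u}{u}}{\int\rho^\ell|u|^2}
 =\sup_{f\in\mathcal P_0}\frac{\cE'[f]}{\ip{S^\ell f}{f}},\qquad
 \cE'[f]=\sup_{u\in\mathcal P_0}\frac{|\ip uf|^2}{\int\rho^\ell|u|^2}.
\]
The Cauchy--Schwarz inequality gives $\cE'\leq\cE$. If $\cE'[f]<\infty$, the
Riesz representation theorem gives $h\in L^2$ with $\norm h_2^2=\cE'[f]$ and
$\ip uf=\ip{\rho^{\ell/2}u}{h}$ for all $u\in\mathcal P_0$. Then
$f-\rho^{\ell/2}h$ is constant, so $\cE[f]\leq\norm h_2^2$.
\end{proof}

The next bound controls the singular weight at every order. Its one-step case
\eqref{eq:onestep} is Gupta's weighted inequality \cite{Gupta2026}. We iterate
it on all partial derivatives and keep the lower-order terms.

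\begin{lemma}\label{lem:product}
Let $p<N/2$ be a non-negative integer and let $0<t_j<N/2-j$. As quadratic forms
on trigonometric polynomials,
\begin{equation}\label{eq:product}
 \rho^{-p}\leq\prod_{j=1}^p\frac{1+S/t_j}{1-2(j+t_j)/N}.
\end{equation}
In particular,
\begin{equation}\label{eq:crude}
 \rho^{-p}\leq140^p(1+4S/N)^p,\qquad g_p\leq\prod_{j=1}^p(1-2j/N)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\operatorname{div}\nabla\rho=1-\rho$ and $|\nabla\rho|^2\leq2\rho/N$,
\[
 \operatorname{div}(\rho^{-p}\nabla\rho)\geq(1-2p/N)\rho^{-p}-\rho^{1-p}.
\]
Multiply by $|f|^2$ and integrate by parts. The boundary term on $|x|=r$ is
$O(r^{N-2p})$ and disappears as $r\to0$. Using
$2|\nabla\rho||f||\nabla f|\leq2t_p|f|^2/N+\rho|\nabla f|^2/t_p$, we obtain
\begin{equation}\label{eq:onestep}
 \Big(1-\frac{2(p+t_p)}N\Big)\int\rho^{-p}|f|^2
 \leq\int\rho^{1-p}\big(|f|^2+t_p^{-1}|\nabla f|^2\big).
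\end{equation}
Applying the case $p-1$ to $f$ and to each $\partial_if$ proves
\eqref{eq:product} by induction.

Put $\theta_j=1-2j/N$. For $t_j=N\theta_j/4$, the $j$th factor is at most
$2\theta_j^{-2}(1+4S/N)$. As $N\geq2p+1$, we have $\theta_j\geq(p+1-j)/(3p)$,
so $\prod_j\theta_j\geq(3e)^{-p}$. Since $18e^2<140$, the first bound in
\eqref{eq:crude} follows. For the second, take $f=1$ and let $t_j\to0$.
\end{proof}

Call $(\ell,N)$ \emph{admissible} if $2\ell<N$ or $2\ell=N+1$. Put $g_*=g_\ell$
in the first case and $g_*=g_{\ell-1}$ in the second.

\begin{proposition}\label{prop:confinement}
If $(\ell,N)$ is not admissible, then $z=0$. If it is admissible, the formula
$\ip{Tf}{f}=\cE[S^{-\ell/2}f]$ defines a bounded non-negative operator on
$\cH_0$, and $z=1/\norm T$. For all large $N$ and every admissible $\ell$,
\begin{equation}\label{eq:QTQ}
 \norm{QTQ}\leq N^C2^{-\ell}g_*.
\end{equation}
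\end{proposition}

\begin{proof}
If $2\ell\geq N$, the only candidate for $a$ in the definition of $\cE[f]$ is
$f(0)$. For $2\ell\geq N+2$ this gives $\cE[\sin x_1]=\infty$. For $2\ell=N$ it
gives $\cE[f]\geq2^{-\ell}|f(0)|^2$ on $\mathcal P_0$, and
$|f(0)|^2/\ip{S^\ell f}f$ is unbounded because $\sum_{n\neq0}|n|^{-N}=\infty$.
In both cases $z=0$.

For $2\ell<N$, boundedness follows from \eqref{eq:crude}. For $2\ell=N+1$,
apply the one-dimensional Hardy inequality to $f-f(0)$ on each ray of the cube
$[-\pi,\pi]^N$. On this cube $2|x|^2/\pi^2\leq N\rho\leq|x|^2/2$, and therefore
\[
 \cE[f]\leq8N(\pi^2/4)^\ell\int\rho^{1-\ell}|\nabla f|^2 .
\]
Now \eqref{eq:crude} applies with $p=\ell-1$.

Let $N\geq5600$. On frequencies $|n|^2\geq1400$ we have $140(1+4S/N)\leq S/5$,
so in both admissible cases $\cE[f]\leq40N2^{-\ell}\ip{S^\ell f}f$ there. The
range $2\leq|n|^2<1400$ contains at most $N^C$ frequencies. For $f$ with
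frequencies in this range, $|f|^2\leq N^C\norm f_2^2$ and
$|f-f(0)|^2\leq N^C\rho\norm f_2^2$. Hence
$\cE[f]\leq N^Cg_*\norm f_2^2\leq N^Cg_*2^{-\ell}\ip{S^\ell f}f$. The two
estimates give \eqref{eq:QTQ}.
\end{proof}

For small $\ell/\sqrt N$ the weight is close to one. Put
\[
 \eta=\ell/\sqrt N,\qquad V=\rho^{-\ell}-1,\qquad\Omega=S^\ell+\Pi_0.
\]

\begin{lemma}\label{lem:small}
Let $\eta\leq1$. For large $N$ we have $\pm V\leq C\eta\,\Omega$ as forms. For
each $J\geq1$ and all $N$ above a threshold depending on $J$,
\begin{equation}\label{eq:taylor}
 \Big\lVert\rho^{-\ell}-\sum_{j<J}\binom{\ell+j-1}{j}\xi^j\Big\rVert_4
 \leq C_J\eta^J.
\end{equation}
\end{lemma}

\begin{proof}
The choice $t_j=\sqrt N$ in \eqref{eq:product} gives
\begin{equation}\label{eq:sqrt}
 \rho^{-\ell}\leq(1+C\eta)(1+S/\sqrt N)^\ell\leq1+C\eta\,\Omega.
\end{equation}
By convexity, $\ell\xi\leq V\leq C\eta\,\Omega$. Translation by
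$(\pi,\ldots,\pi)$ commutes with $\Omega$ and changes the sign of $\xi$, so
$-V\leq-\ell\xi\leq C\eta\,\Omega$. The remainder in \eqref{eq:taylor} is at
most $(\ell|\xi|)^J(1+\rho^{-\ell-J})$ pointwise. Now use the Cauchy--Schwarz
inequality, the bound $g_{8(\ell+J)}\leq C_J$ from \eqref{eq:crude}, and the
fact that $\sqrt N\xi$ is sub-Gaussian uniformly in $N$.
\end{proof}

\section{Selection of the invariant sector}

The operator $T$ commutes with signed permutations. Let $T_{\rm inv}$ and
$T_\perp$ be its restrictions to the invariant functions and to their
orthogonal complement. The invariant part of the first shell is spanned by the
unit vector $\psi=\sqrt{2N}\,\xi$, and
\[
 \Lambda:=\ip{T\psi}{\psi}=2N\bigl(g_{\ell-2}-g_{\ell-1}^2/g_\ell\bigr).
\]
The rest of the first shell consists of two inequivalent irreducible
components, generated by the unit vectors $\sqrt2\sin x_1$ and
$\cos x_1-\cos x_2$; see \cite[Section~5]{Lizama}.

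The following lemma is proved in Appendix~\ref{app:laplace}. In its statement,
$\sm$ and $\sm'$ are evaluated at $\beta_0$.

\begin{lemma}\label{lem:laplace}
Uniformly for $1\leq\ell<N/2$, the numbers $\sm'$, $d$ and $1-\sm$ lie in
$[c,1]$, and
\begin{gather*}
 g_\ell=(1-\sm)^{-\ell}\bigl(e^{-\beta_0\sm}I_0(\beta_0)\bigr)^N
 \bigl(d^{-1/2}+O(N^{-1})\bigr),\\
 g_{\ell-1}/g_\ell=1-\sm+O(N^{-1}),\qquad
 \Lambda/g_\ell=2\sm'/d+O(N^{-1}).
\end{gather*}
Every unit vector $f\perp\psi$ in the first shell satisfies
$\cE[f]\leq\Lambda-(c\ell-C)g_\ell/N$.
\end{lemma}

We use this lemma for large orders and perturbation theory for small orders.

\begin{proposition}\label{prop:sector}
For all large $N$ and every admissible $\ell$, we have
$\norm T=\norm{T_{\rm inv}}$ and
\begin{equation}\label{eq:firstshell}
 0\leq1-z\Lambda\leq N^C2^{-\ell}.
\end{equation}
If also $\ell\leq N^{1/5}$, then $1/z=1+O(\eta)$ is a simple eigenvalue of
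$T_{\rm inv}$ with eigenvector $\psi+O(\eta)$, the rest of the spectrum of
$T_{\rm inv}$ lies in $[0,\frac12+C\eta]$, and
\begin{equation}\label{eq:b1}
 z\Lambda=1-\frac{\ell^2}{(2^\ell-1)N}+O(\eta^3).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\ell\leq N^{1/5}$. For $f\in\mathcal P_0$,
\[
 \cE[f]=\norm f_2^2+\ip{Vf}f-g_\ell^{-1}|\ip fV|^2.
\]
Lemma~\ref{lem:small} gives $T=S^{-\ell}+T'$ with $\norm{T'}\leq C\eta$. The
spectrum of $S^{-\ell}$ lies in $\{1\}\cup[0,\frac12]$, so the stated
description of the spectrum holds with $\norm{T_{\rm inv}}$ in place of $1/z$.
By second-order perturbation theory, the norm of $T$ in either sector equals,
up to $O(\eta^3)$, the maximum of
\[
 1+\ip{T'f}f+\ip{(1-S^{-\ell})^{-1}QT'f}{QT'f}
\]
over the unit vectors $f$ of the first shell in that sector. Such an $f$ is a
sum of independent centred variables, and $\norm f_4\leq C$. By
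\eqref{eq:taylor}, the last two terms are, up to $O(\eta^3)$,
\[
 \binom{\ell+1}2\norm{\xi f}_2^2-\ell^2\norm{\Pi_0\xi f}_2^2
 \qquad\text{and}\qquad
 \sum_{s=2,4}\frac{\ell^2}{s^\ell-1}\norm{\Pi_s\xi f}_2^2 .
\]
Counting common neighbours, as in \cite[Section~5]{Lizama}, shows that the
numbers $4N^2\norm{\Pi_s\xi f}_2^2$ for $s=0,2,4$ are $2N$, $4N-4$, $1$ if
$f=\psi$, and $0$, $2N+O(1)$, $1$ if $f\perp\psi$. Hence
\[
 \norm{T_{\rm inv}}=\Lambda+\frac{\ell^2}{(2^\ell-1)N}+O(\eta^3),\qquad
 \norm{T_{\rm inv}}-\norm{T_\perp}\geq\frac\ell{2N}-C\eta^3>0,
\]
where we used $\eta^3\leq N^{-1/10}\ell/N$. As $\Lambda=1+O(\eta^2)$,
\eqref{eq:b1} follows.

For larger $\ell$ we use the inequality
$\norm T\leq\norm{\Pi_1T\Pi_1}+\norm{QTQ}$. It holds in each sector, because
$T=T^{1/2}\Pi_1T^{1/2}+T^{1/2}QT^{1/2}$. If $N^{1/5}\leq\ell<N/2$,
Lemma~\ref{lem:laplace} and \eqref{eq:QTQ} give $\norm{T_\perp}<\Lambda$. Let
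$2\ell=N+1$. Since $2\sin^2x_1\leq4(1-\cos x_1)$ and
$(\cos x_1-\cos x_2)^2\leq2(2-\cos x_1-\cos x_2)$, we have
$\norm{T_\perp}\leq(4+N^C2^{-\ell})g_{\ell-1}$. On the other hand,
$\Lambda=2Ng_{\ell-2}\geq cNg_{\ell-1}$ by Lemma~\ref{lem:laplace} at order
$\ell-1$. So again $\norm{T_\perp}<\Lambda$.

In every case $\Lambda\leq1/z\leq\Lambda+\norm{QTQ}$ and $\Lambda\geq cg_*$,
which proves \eqref{eq:firstshell}.
\end{proof}

\section{The orbit recursion and the uniform expansion}

The orbits of the signed permutations on $\Z^N$ are indexed by partitions
$\lambda=(\lambda_1,\ldots,\lambda_k)$, which list the non-zero absolute values
of the coordinates. Put $|\lambda|=\sum\lambda_i$ and
$s_\lambda=\sum\lambda_i^2$. Let $\lambda^{i\pm}$ be obtained by replacing
$\lambda_i$ with $\lambda_i\pm1$, and let $\lambda\cup1$ be obtained by adding a
part equal to one.

Set $t=1/(2N)$. To a finitely supported function $y$ on partitions we associate
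the invariant trigonometric polynomial whose Fourier coefficients on the orbit
$\lambda$ equal $t^{|\lambda|-1/2}y(\lambda)$. This orbit has at most
$t^{-|\lambda|}$ points, so its contribution has $L^2$ norm at most
$t^{(|\lambda|-1)/2}|y(\lambda)|$. Multiplication by $\xi$ becomes
\begin{equation}\label{eq:X}
 (Xy)(\lambda)=\sum_{i=1}^ky(\lambda^{i-})+t(1-2kt)\,y(\lambda\cup1)
 +t^2\sum_{i=1}^ky(\lambda^{i+}).
\end{equation}
Now regard $t$ as an indeterminate, and look for formal power series
$y(\lambda)$ and $\widehat z=\sum_ja_j(\ell)(2t)^j$ with
\begin{equation}\label{eq:recursion}
 \bigl((I-X)^\ell y\bigr)(\lambda)=\widehat z\,s_\lambda^{-\ell}y(\lambda)
 \quad(\lambda\ne\varnothing),\qquad y(\varnothing)=0,\qquad y(1)=1.
\end{equation}
This system has a unique solution. Indeed, suppose all coefficients of order
less than $j$ are known. The equation at $\lambda=(1)$ gives $a_j$. For
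$|\lambda|\geq2$, it expresses $1-s_\lambda^{-\ell}$ times the coefficient of
$t^j$ in $y(\lambda)$ through known quantities and coefficients of order $j$ at
smaller partitions. Only the powers $X^i$ with $i\leq|\lambda|+2j$ occur, and
$1-s_\lambda^{-\ell}\geq\frac12$. Hence every coefficient is rational and is
bounded by a polynomial in $\ell$.

Truncating the formal solution produces an approximate eigenvector of $T$.

\begin{proposition}\label{prop:expansion}
For every $K\geq1$ there is $p=p_K\geq5$ such that
\[
 \Big|z-\sum_{k<K}a_k(\ell)N^{-k}\Big|\leq C_K\ell^pN^{-K}
 \qquad\text{for }N\geq(2\ell)^p.
\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $K$. Put $n=2K$. Truncate $\widehat z$
and $y$ after the power $t^n$, and replace $y$ by zero for $|\lambda|>n$. Call
the results $z_n$ and $y_n$, and let $u\in\mathcal P_0$ correspond to $y_n$.
With $P(\xi)=\sum_{j\leq2n}\binom\ell j(-\xi)^j$, write
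\[
 \rho^\ell u=z_nS^{-\ell}u+r_1+r_2+\text{constant},\qquad
 r_2=(\rho^\ell-P(\xi))u,
\]
where $r_1\in\mathcal P_0$ corresponds to $P(X)y_n-z_ns_\lambda^{-\ell}y_n$ on
non-empty partitions.

The latter function vanishes for $|\lambda|>3n$. Its values are polynomials in
$t$ of bounded degree, with coefficients $O(\ell^C)$. For $|\lambda|\leq n$
they are divisible by $t^{n+1-|\lambda|}$. To see this, note that each upward
step in \eqref{eq:X} carries a factor $t$, and that a path from $\lambda$ which
ends at size greater than $n$, or has more than $2n$ steps, contains at least
$n+1-|\lambda|$ upward steps. It follows that
$\norm{r_1}_2\leq C\ell^Ct^{n/2}$. The frequencies of $r_1$ are bounded, so
\eqref{eq:sqrt} gives $\cE[r_1]\leq C\norm{r_1}_2^2$.

Next, $\norm u_\infty\leq C\ell^C\sqrt N$ and
$|\rho^\ell-P(\xi)|\leq(\ell|\xi|)^{2n+1}e^{\ell|\xi|}$. Thus
$\cE[r_2]^{1/2}\leq g_{2\ell}^{1/4}\norm{r_2}_4\leq C\ell^CN^{-n}$.

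Since $u$ has mean zero, the sesquilinear form of $\cE$ satisfies
$\cE(\rho^\ell u,f)=\ip uf$. For $\phi=S^{-\ell/2}u$ this gives
\[
 \norm{\phi-z_nT\phi}_2\leq\norm T^{1/2}\cE[r_1+r_2]^{1/2}\leq C\ell^CN^{-K}.
\]
Moreover $\phi=\psi+O(\ell^CN^{-1/2})$. If $p$ is large, taking the inner
product with the eigenvector in Proposition~\ref{prop:sector} yields
$|1-z_n/z|\leq C\ell^CN^{-K}$.
\end{proof}

The ranges in which Proposition~\ref{prop:expansion} and \eqref{eq:firstshell}
are effective overlap, and this gives uniformity.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The first assertion is in Proposition~\ref{prop:confinement}. Only finitely
many admissible pairs have $N$ below a given bound, so we may take $N$ large.
The moments $\int\xi^j$ are polynomials in $1/N$ with rational coefficients,
and $g_0=g_{-1}=1$. By \eqref{eq:taylor}, $\Lambda$ has an expansion of the
type in Proposition~\ref{prop:expansion}. After increasing $p_K$, we obtain
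rational numbers $b_k(\ell)$ with
\begin{equation}\label{eq:ratio}
 z\Lambda=\sum_{k<K}b_k(\ell)N^{-k}+O_K(\ell^{p_K}N^{-K}),
 \qquad N\geq(2\ell)^{p_K}.
\end{equation}
Equation \eqref{eq:b1} identifies $b_0$ and $b_1$.

Assume that $b_1,\ldots,b_{k-1}$ decay faster than any power of $\ell$. Take
$K=k+1$ and $N=\ell^j$, with $j$ fixed and large, and compare \eqref{eq:ratio}
with \eqref{eq:firstshell}. This gives $b_k(\ell)=O(\ell^{p_K-j})$ as
$\ell\to\infty$. By induction, every $b_k$ with $k\geq1$ decays faster than any
power.

If $N\geq(2\ell)^{p_{K+1}}$, then \eqref{eq:ratio} with $K+1$ terms implies
\eqref{eq:uniform}. Otherwise $2\ell$ exceeds a fixed positive power of $N$. In
that case $1-z\Lambda$ and $b_1(\ell),\ldots,b_{K-1}(\ell)$ are all
$O_K(N^{-K})$, and \eqref{eq:uniform} holds again. Formula \eqref{eq:bessel}
follows from the case $K=1$ and Lemma~\ref{lem:laplace}.
\end{proof}

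\section{Reduction to a rotator chain}

In Sections~5--7 the order $\ell$ is fixed, and constants may depend on it. For
$w$ on the circle $|w-1|=\frac12$, put $R_w=(S^\ell-w)^{-1}$ and
$U=\Omega^{-1/2}V\Omega^{-1/2}$. Then $\norm{\Omega R_w}\leq4$, and
Lemma~\ref{lem:small} shows that
\begin{equation}\label{eq:cm}
 c_m(w,N):=\ip{U(\Omega R_wU)^{m-1}1}{1}
 \quad\text{satisfies}\quad |c_m(w,N)|\leq(CN^{-1/2})^m .
\end{equation}
For large $N$, define
\begin{equation}\label{eq:J}
 \cG(w,N)=\sum_{m\geq1}w^{m-1}c_m(w,N),\qquad
 \cJ_j(N)=\frac N{2\pi i}\oint_{|w-1|=1/2}w^j\cG(w,N)\,dw .
\end{equation}

The constant is a quotient of two of these integrals.

\begin{lemma}\label{lem:quotient}
For large integers $N$, we have $\cJ_1(N)=z\cJ_0(N)$ and
$\cJ_0(N)=-\ell^2/2+O(N^{-1/2})$.
\end{lemma}

\begin{proof}
On invariant functions, let $M(w)=I-\Pi_0-w(\Omega^{-1}+U)$. The Neumann series
gives $\cG=c_1+w\ip{M(w)^{-1}U1}{U1}$, and $c_1$ does not depend on $w$. The
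block of $M(w)$ on the constants is $-wg_\ell$, and its Schur complement is
$I-wT_{\rm inv}$. By Proposition~\ref{prop:sector}, $(w-z)\cG$ therefore
extends holomorphically to the disc $|w-1|\leq\frac12$. This proves the
identity. By \eqref{eq:taylor},
\[
 c_2=\ip{R_wV}{V}=\frac{\ell^2}{2N(1-w)}+O(N^{-3/2}),
\]
and the terms with $m\geq3$ sum to $O(N^{-3/2})$.
\end{proof}

We next write $R_w$ and $V$ as superpositions of tensor powers. For $s\geq2$,
\[
 \frac1{s^\ell-w}=\int_0^\infty k_w(\tau)e^{-\tau s}\,d\tau,\qquad
 k_w(\tau)=\sum_{j\geq1}\frac{w^{j-1}\tau^{j\ell-1}}{(j\ell-1)!},\qquad
 |k_w(\tau)|\leq\tau^{\ell-1}e^{3\tau/2}.
\]
Let $q_0\in(0,1)$ be a constant, to be fixed in Section~7, and put
$\tau_0=\log(2/q_0)$. For every integer $s\geq0$, the difference
$r_s=(s^\ell-w)^{-1}-\int_0^{\tau_0}k_w(\tau)e^{-\tau s}d\tau$ is
$O((q_0/2)^s)$. Thus
\[
 R_w=\int_0^{\tau_0}k_w(\tau)e^{-\tau S}d\tau
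 +\frac1{2\pi i}\oint_{|q|=q_0}q^S\sum_{s\geq0}r_sq^{-s-1}\,dq
 =:\int q^S\,\nu_w(dq).
\]
The measure $\nu_w$ lives on the disjoint union of a segment and a circle. Its
densities with respect to $\tau^{\ell-1}d\tau$ and arc length are bounded
uniformly in $w$. Similarly,
\[
 V=\frac{N^\ell}{(\ell-1)!}\int_0^\infty
 \beta^{\ell-1}e^{-N\beta}\bigl(e^{\beta N\xi}-1\bigr)\,d\beta .
\]

Let $S_1=-d^2/dx^2$ on the circle, with $0^{S_1}$ the projection onto the
constants. For $\beta\in\mathbb C^m$ and $|q_j|\leq1$, set
\[
 W(\beta,q)=\ip{e^{\beta_m\cos x}q_{m-1}^{S_1}\cdots
 e^{\beta_2\cos x}q_1^{S_1}e^{\beta_1\cos x}1}{1}_{L^2(\T)} .
\]
For $\beta\geq0$ write $|\beta|=\sum\beta_i$. For $E\subset\{1,\ldots,m\}$, let
$\beta^E$ agree with $\beta$ on $E$ and vanish elsewhere. Both $q^S$ and
$e^{\beta N\xi}$ are $N$th tensor powers, so
\begin{equation}\label{eq:chain}
\begin{gathered}
 c_m(w,N)=\int\nu_w^{\otimes(m-1)}(dq)\int_{[0,\infty)^m}F_N(\beta,q)
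 \prod_{i=1}^m\frac{N^\ell\beta_i^{\ell-1}d\beta_i}{(\ell-1)!},\\
 F_N(\beta,q)=e^{-N\sum_i\beta_i}\sum_E(-1)^{m-|E|}W(\beta^E,q)^N .
\end{gathered}
\end{equation}
To justify this, first cut off the integral defining $V$ at a finite upper
limit. All operators are then bounded, and Fubini's theorem applies. As the
cutoff is removed, the corresponding operators $U$ converge strongly, by
monotone convergence. The right side converges because it is absolutely
integrable for large $N$, as shown at the start of Section~7.

\section{Real and complex estimates for the chain}

A \emph{chain} consists of fields $\beta\in[0,\infty)^m$ and links
$\tau\in(0,\infty]^{m-1}$. We put $\tau_m=\infty$. From now on no constant
depends on $m$ or on the chain. Define
\begin{gather*}
 \Phi=|\beta|-\log W(\beta,e^{-\tau}),\qquad D=\sum_{i=1}^m\frac{\beta_i}{B_i},\\
 B_i=1+\min\Big\{\sum_j\beta_j\phi_j^2
 +\sum_{j<m}\frac{(\phi_{j+1}-\phi_j)^2}{2\tau_j}:
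 \phi\in\mathbb R^m,\ \phi_i=1\Big\}.
\end{gather*}
Note that $D\leq m$. Also $e^{-\Phi}=\E\exp(-\sum_i\beta_i(1-\cos X_i))$, where
the $X_i$ are the positions, at times separated by $\tau_i$, of the stationary
diffusion on $\T$ with generator $-S_1$.

Eliminating the variables $\phi_j$ from either end gives
\[
 B_i=1+u_i+v_i',\qquad B_{i+1}=1+u_i'+v_i\qquad(1\leq i\leq m),
\]
where $B_{m+1}=1$, $u_0'=v_m=0$, and
\[
 u_i=\beta_i+u_{i-1}',\qquad v_{i-1}=\beta_i+v_i',\qquad
 u_i'=\frac{u_i}{1+2\tau_iu_i},\qquad v_i'=\frac{v_i}{1+2\tau_iv_i}.
\]
The primed quantities are zero when $\tau_i=\infty$. Put
$\Theta_i=\frac{(1+u_i)(1+v_i)}{(1+u_i')(1+v_i')}\geq1$.

The first lemma compares the chain with the Gaussian model defining $B_i$.

\begin{lemma}\label{lem:gauss}
We have $c/B_i\leq\partial\Phi/\partial\beta_i\leq C/B_i$. Consequently
$\Phi\geq cD$ and $\Phi\geq c\sum_i\log\Theta_i$.
\end{lemma}

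\begin{proof}
Say that a smooth, positive, even function $f$ on $\T$ has type $b\geq0$ if
\[
 (b-1)_+\sin x\leq-f'(x)/f(x)\leq bx\qquad(0\leq x\leq\pi).
\]
Constants have type zero. If $f$ has type $b$, then $e^{\beta\cos x}f$ has type
$b+\beta$. We claim that $f_\tau=e^{-\tau S_1}f$ has type
$b(\tau)=b/(1+2\tau b)$. Let $a(\tau)\geq0$ solve $\dot a=-2a^2-a$ with
$a(0)=(b-1)_+$. The functions $h_1=f_\tau'+b(\tau)xf_\tau$ and
$h_2=-f_\tau'-af_\tau\sin x$ satisfy
\[
 (\partial_\tau-\partial_x^2+2b(\tau))h_1=0,\qquad
 (\partial_\tau-\partial_x^2+2a\cos x)h_2=2a^2f_\tau(1-\cos x)\sin x\geq0
\]
on $[0,\pi]$. They are non-negative at $\tau=0$ and at $x=0,\pi$, hence
everywhere by the maximum principle. Since $\dot a\geq-2(1+a)^2$, comparison
gives $1+a(\tau)\geq b(\tau)$. This proves the claim.

The derivative $\partial\Phi/\partial\beta_i$ is the mean of $1-\cos x$ for a
density $f$ that is a product of functions of types $u_i$ and $v_i'$. Thus
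$(B_i-3)_+\sin x\leq-f'/f\leq B_ix$ on $[0,\pi]$. By monotonicity of the
likelihood ratios, this mean lies between the means for densities proportional
to $e^{-B_ix^2/2}$ and $e^{(B_i-3)_+\cos x}$ on $[0,\pi]$. Both are comparable
to $1/B_i$.

As $B_i$ increases with $\beta$, integration along the segment from $0$ to
$\beta$ gives $\Phi\geq cD$. Switching on the fields one at a time, from left
to right, gives
\[
 \Phi\geq c\sum_i\log\frac{1+u_i}{1+u_{i-1}'}=c\sum_i\log\frac{1+u_i}{1+u_i'}.
\]
The opposite order gives the same lower bound with $v$ in place of $u$.
\end{proof}

For $E\subset\{1,\ldots,m\}$, write
\[
 \Phi_E=\Phi(\beta^E,\tau),\qquad D_E=D(\beta^E,\tau)+\sum_{i\notin E}\beta_i .
\]
For $0<\delta<1$, let $\pi_\delta$ be the measure
$(1+\delta^{-1}\mathbf 1_{\tau<\delta})\tau^{\ell-1}d\tau$ on $(0,\tau_0]$ plus a
unit mass at $\infty$. The next estimate replaces Lemma~\ref{lem:product} when
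the dimension is complex.

\begin{lemma}\label{lem:integral}
Given $c_0,\tau_0>0$, there is $C$ with the following property. For every
$\delta\in(0,1)$ there is $\sigma_0$ such that, for all $\sigma\geq\sigma_0$,
$\lambda>0$, $m$ and $E$,
\[
 \int\pi_\delta^{\otimes(m-1)}(d\tau)\int_{[0,\infty)^m}
 e^{-c_0\lambda D_E-\sigma\Phi_E/2}
 \prod_{i=1}^m\lambda^\ell\beta_i^{\ell-1}d\beta_i\leq C^m .
\]
\end{lemma}

\begin{proof}
Compute $B_i$ and $\Theta_i$ from $\beta^E$. The exponential is at most
$\prod_ie^{-c_0\lambda\beta_i/B_i}\Theta_i^{-1-p}$, with $p=c\sigma-1$. The
formulas for $B_i$ and $B_{i+1}$ show that
$\Theta_i\geq\max(B_i/B_{i+1},B_{i+1}/B_i)$, and that $\Theta_i\geq B_i$ when
$\tau_i=\infty$. If $\tau_i\leq\tau_0$ and $B_i\geq4$, then
$u=\max(u_i,v_i)\geq B_i/3\geq1$, and
\[
 \Theta_i\geq1+\frac{2\tau_iu^2}{1+u+2\tau_iu}
 \geq1+\frac{\tau_iB_i}{3+3\tau_0}.
\]

Split the domain according to the integers $k_i\geq0$ with
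$4^{k_i}\leq B_i<4^{k_i+1}$, so that $k_{m+1}=0$. On each piece the preceding
bounds majorize the integrand by a product of functions of one variable. The
$\beta_i$ integral is at most $C4^{\ell k_i}$. One factor $\Theta_i^{-1}$ is at
most $4^{1-|k_i-k_{i+1}|}$.

It remains to integrate the bound for $4^{\ell k_i}\Theta_i^{-p}$ in $\tau_i$.
The value $\tau_i=\infty$ contributes at most one once $p\geq\ell$. The
interval $(0,\tau_0]$ contributes at most $\tau_0^\ell+1$ if $k_i=0$. If
$k_i\geq1$, it contributes at most
\[
 2\delta^{-1}\int_0^\infty s^{\ell-1}\Big(1+\frac s{3+3\tau_0}\Big)^{-p}ds,
\]
which is less than one for large $\sigma$. Finally, the sum of
$\prod_i4^{-|k_i-k_{i+1}|}$ over all $(k_i)$ is at most $(5/3)^m$.
\end{proof}

We turn to complex fields. The next lemma is a quantitative Lee--Yang theorem
\cite{LeeYang} for the chain. The non-vanishing statement is known for Villain
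models; see \cite{NewmanWu}. The proof below uses Laguerre's classical argument
on zeros of polynomials. For an operator $H$ on $L^2(\T)$, write
$H(n,n')=\ip{He^{in'x}}{e^{inx}}$.

\begin{lemma}\label{lem:leeyang}
Let $H_\zeta$ be a finite product of operators $e^{\zeta\beta\cos x}$ and
$e^{-\tau S_1}$, with $\beta,\tau\in[0,\infty)$. Then $H_\zeta(0,0)\ne0$ for
$\Re\zeta>0$, and
\[
 |H_\zeta(n,n')|\leq3^{|n|+|n'|}|H_\zeta(0,0)|
 \qquad\text{for }|\zeta-1|\leq\tfrac12 .
\]
\end{lemma}

\begin{proof}
We may assume that some $\beta$ is positive. Put $Z=e^{ix}$. Let $\mathcal L$
be the class of Laurent polynomials $Z^{n_0}P(Z)$ in which all zeros $Z_j$ of
the polynomial $P$ have negative real part. This class is preserved by
$Z\mapsto1/Z$, and by multiplication with $(1+\varepsilon Z)(1+\varepsilon/Z)$
when $\Re\varepsilon>0$. It is also preserved by the Fourier multipliers
$1\pm n/a$, provided $a$ exceeds every $|n|$ that occurs. Indeed,
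$(a+n_0)P+ZP'$ has no zero with $\Re Z\geq0$, because
$(a+n_0)/Z+\sum_j(Z-Z_j)^{-1}$ has positive real part there when $Z\neq0$. The
other sign follows by inversion.

By the Gauss--Lucas theorem, the zeros of each derivative of $P$ also have
negative real part. Hence all coefficients of $P$ are non-zero, and the ratio
of two consecutive coefficients has positive real part.

Approximate $e^{\zeta\beta\cos x}$ by
$[(1+\varepsilon Z)(1+\varepsilon/Z)]^p$ with $\varepsilon=\zeta\beta/(2p)$,
and $e^{-\tau n^2}$ by $(1-\tau n^2/p')^{p'}$ with $p'$ much larger than $p$.
Apply the resulting product to $Z^{n'}$. For $\zeta=1$ all entries of $H_\zeta$
are positive. Hurwitz's theorem therefore shows that no entry vanishes for
$\Re\zeta>0$. In the limit, the ratios $H_\zeta(n\pm1,n')/H_\zeta(n,n')$ have
non-negative real part. By transposition, the same holds in the second index.

A holomorphic function $f$ on $|\zeta-1|<1$ with $\Re f\geq0$ and $f(1)>0$
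satisfies $|f|\leq3f(1)$ on $|\zeta-1|\leq\frac12$. Multiply $|n|+|n'|$ such
bounds. To finish, note that $H_1(n,n')\leq H_1(0,0)$, since $H_1$ preserves
positivity.
\end{proof}

Since $W(\zeta\beta,e^{-\tau})$ factorizes at infinite links, the function
$\varphi(\zeta)=\zeta|\beta|-\log W(\zeta\beta,e^{-\tau})$ is holomorphic for
$\Re\zeta>0$. The definition of $B_i$ gives $B_i(\zeta\beta)\geq B_i(\beta)/2$
for real $\zeta\geq\frac12$, so $0\leq\varphi'\leq CD$ there. The probabilistic
formula for $e^{-\Phi}$ now gives
$\Re\varphi(\zeta)\geq\varphi(\Re\zeta)\geq\Phi-CD$ on $|\zeta-1|\leq\frac12$.
By the Borel--Carath\'eodory inequality and Lemma~\ref{lem:gauss},
\begin{equation}\label{eq:phase}
 |\varphi(\zeta)-\Phi-\varphi'(1)(\zeta-1)|\leq CD|\zeta-1|^2
 \quad(|\zeta-1|\leq\tfrac14),\qquad cD\leq\varphi'(1)\leq CD.
\end{equation}

We must also allow complex $q_j$ and small fields of arbitrary phase. Let
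$\sL\geq1$. The infinite links cut a chain into components. Place the sites of
each component on a half-line, the first at $0$ and consecutive sites at
distance $\tau_i$. The \emph{windows} of the component are the intervals
$[k\sL,(k+1)\sL)$, $k\geq0$, up to and including the one containing its last
site. Put
\[
 M_I=\sum_{i\in I}\beta_i,\qquad\cM=\sum_I\min(1,M_I),
\]
where $I$ runs over all windows. Then
\begin{equation}\label{eq:windows}
 \cM\leq9D,\qquad\text{and hence}\qquad\cM\leq9D_E\quad\text{for every }E.
\end{equation}
To prove this, let $\phi$ equal one on $I$, decrease linearly to zero within
distance one of $I$, and vanish on the other components. Put
$A=\sum_j\beta_j\phi_j^2\geq M_I$. Testing the definition of $B_i$ with
$\phi/\phi_i$ gives $B_i\leq(A+2)/\phi_i^2$. Therefore
$\sum_{\phi_i\ne0}\beta_i/B_i\geq A/(A+2)\geq\frac13\min(1,M_I)$, and each site
occurs for at most three windows. The second bound follows by applying the
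first to $\beta^E$.

\begin{lemma}\label{lem:zerofree}
There are absolute constants $\sL\geq1$ and $\varepsilon\in(0,1)$ with the
following property. Divide the windows of a chain into \emph{weak} and
\emph{strong} ones, in any way such that $M_I\leq\varepsilon$ for weak $I$.
Consider the convex set of $(\zeta,\Delta,q)$ such that
\begin{itemize}
\item $|\zeta-1|\leq\frac12$;
\item $\Delta\in\mathbb C^m$ vanishes in the strong windows, and
$\Delta_I:=\sum_{i\in I}|\Delta_i|\leq\varepsilon$ for every $I$;
\item $q_j=e^{-\tau_j}$ if $\tau_j<\infty$, and $|q_j|\leq e^{-2\sL}$ if
$\tau_j=\infty$.
\end{itemize}
On this set $W(\zeta\beta+\Delta,q)\ne0$. The branch of its logarithm that is
real at $(1,0,e^{-\tau})$ satisfies
\[
 |\log W(\zeta\beta+\Delta,q)-\log W(\zeta\beta,e^{-\tau})|
 \leq C\Big(\#\{\text{strong windows}\}
 +\sum_{I\text{ weak}}(M_I^2+\Delta_I^2)\Big).
\]
\end{lemma}

\begin{proof}
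Give the last window of each component its full heat time $\sL$. The missing
time $\tau\leq\sL$ is taken from the next link by
$q^{S_1}=(qe^\tau)^{S_1}e^{-\tau S_1}$; at the end of the chain we use
$e^{-\tau S_1}1=1$. Then
\[
 W=\ip{G_rH_r\cdots G_1H_11}{1}.
\]
Here $H_j$ is the product over a run of strong windows, or the identity if the
run is empty. Each $G_j$ is either the product over one weak window or an
operator $\tilde q^{S_1}$ with $|\tilde q|\leq e^{-\sL}$, and $G_r=\Pi_0$.

Let $G$ be one of the $G_j$, and let $\mu\leq3\varepsilon$ be the sum of the
moduli of its fields. Expanding the exponentials writes $G(n,n')$ as a sum over
walks on $\Z$. Consider the walks with $k$ steps whose least distance to zero
is $a$. They satisfy $|n|+|n'|\leq2a+k$. There are $2^k$ sequences of steps,
each has at most $2(k+1)$ possible starting points, and each such choice has
total weight at most $(\mu/2)^ke^{-\sL a^2}/k!$. Thus
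\[
 \sum_{n,n'}3^{|n|+|n'|}|(G-\Pi_0)(n,n')|
 \leq\sum_{(k,a)\ne(0,0)}2(k+1)\frac{(3\mu)^k}{k!}9^ae^{-\sL a^2}\leq\frac1{10},
\]
if $\sL$ is large and $\varepsilon$ is small. A walk between $0$ and $n\ne0$
has at least one step, and a non-trivial loop has at least two. Hence also
\begin{equation}\label{eq:weak}
 \sum_{n\ne0}3^{|n|}\bigl(|G(n,0)|+|G(0,n)|\bigr)\leq C\mu,\qquad
 |G(0,0)-1|\leq C\mu^2 .
\end{equation}

Use the norm $\norm h=\sum_n3^{|n|}|\widehat h(n)|$. Starting from $h_0=0$,
define numbers $\kappa_j$ and mean-zero functions $h_j$ by
\[
 G_jH_j(1+h_{j-1})=H_j(0,0)\,\kappa_j(1+h_j).
\]
Suppose $\norm{h_{j-1}}\leq\frac12$. By Lemma~\ref{lem:leeyang}, the function
$f=H_j(1+h_{j-1})/H_j(0,0)$ satisfies $|\widehat f(0)-1|\leq\frac12$ and
$|\widehat f(n)|\leq\frac323^{|n|}$. So $\norm{(G_j-\Pi_0)f}\leq\frac3{20}$,
which gives $|\kappa_j-1|\leq\frac{13}{20}$ and $\norm{h_j}\leq\frac37$. The
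recursion is therefore well defined, and $W=\prod_jH_j(0,0)\kappa_j\ne0$.

Let $\mu_j$ be the value of $\mu$ for $G_j$ if the $j$th run is empty, and let
$\mu_j=1$ otherwise. Then
\[
 \norm{h_j}\leq C\mu_j+\tfrac12\norm{h_{j-1}},\qquad
 |\log\kappa_j|\leq C\mu_j^2+C\mu_j\norm{h_{j-1}}.
\]
This follows from \eqref{eq:weak} for an empty run and from the preceding
bounds otherwise. Consequently $\sum\norm{h_j}^2\leq C\sum\mu_j^2$ and
$\sum|\log\kappa_j|\leq C\sum\mu_j^2$. The factors $H_j(0,0)$ do not depend on
$\Delta$ or on the variable $q_j$, so they cancel in the difference of the two
logarithms.
\end{proof}

\section{Continuation in the dimension and closure}

Let $N$ be complex, with $\sigma=\Re N$ large. For a small absolute constant
$\theta>0$, put
\[
 q_0=\theta^2e^{-2\sL},\qquad\zeta_N=1-i\theta\operatorname{sgn}(\Im N).
\]
To a point $(\beta,q)$ in \eqref{eq:chain} we attach the chain with
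$\tau_j=-\log q_j$ if $q_j$ is on the segment, and $\tau_j=\infty$ if $q_j$ is on
the circle. Complex powers of $W$ are defined by the logarithm in
Lemma~\ref{lem:zerofree}.

Apply that lemma to $\beta^E$, declaring weak all windows in which its total
field is at most $\varepsilon$. Together with \eqref{eq:phase},
\eqref{eq:windows} and $D\leq m$, it gives
\[
 |F_N(\zeta\beta,q)|\leq e^{Cm|N|}\sum_E
 \exp\Big(-\sigma\Phi_E-\Re(N\zeta)\sum_{i\notin E}\beta_i\Big)
 \qquad(|\zeta-1|\leq\tfrac14).
\]
By Lemmas~\ref{lem:gauss} and~\ref{lem:integral}, this is integrable when
$\Re(N\zeta)>0$ and $\sigma$ exceeds a threshold independent of $m$. Hence
\eqref{eq:chain} converges absolutely and extends $c_m(w,\cdot)$
holomorphically to a fixed half-plane. Replacing $F_N(\beta,q)$ by
$\zeta^{m\ell}F_N(\zeta\beta,q)$ does not change the integral. This is clear
for real $\zeta$ and extends by analyticity. We take $\zeta=\zeta_N$, for which
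$\Re(N\zeta_N)=\sigma+\theta|\Im N|\geq\theta|N|$.

From now on a window is weak if $M_I\leq\varepsilon$ for the full vector
$\beta$. Let $\Delta$ be supported in the weak windows, with
$\Delta_I\leq\theta^2\varepsilon$. Multiply $\Delta$ and the circle variables
$q_j$ by a common complex parameter of modulus at most $\theta^{-2}$.
Lemma~\ref{lem:zerofree}, \eqref{eq:windows} and the Schwarz lemma in this
parameter give
\[
 |\log W(\zeta_N\beta^E+\Delta,q)-\log W(\zeta_N\beta^E,e^{-\tau})|
 \leq C\theta^2D_E+C\theta^{-2}\sum_I\Delta_I^2 .
\]
Let $\varphi$ be the function in \eqref{eq:phase} for $\beta^E$. Since
$\Phi\geq cD$,
\[
 \Re\Big(N\varphi(\zeta_N)+N\zeta_N\sum_{i\notin E}\beta_i\Big)
 \geq\frac\sigma2\Phi_E+(c\theta-C\theta^2)|N|D_E .
\]
The constants in these two displays do not depend on $\theta$. We can therefore
fix $\theta$, and with it $q_0$ and $\tau_0$, so that for some $c_0>0$
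\begin{equation}\label{eq:key}
 \big|e^{-N\zeta_N|\beta|}W(\zeta_N\beta^E+\Delta,q)^N\big|
 \leq\exp\Big(-\frac\sigma2\Phi_E-2c_0|N|D_E+C|N|\sum_I\Delta_I^2\Big).
\end{equation}

With $\Delta=0$ this yields only $|c_m|\leq C^m$. To sum the series we use the
cancellation in the sum over $E$.

\begin{proposition}\label{prop:decay}
There is $N_1$ such that $|c_m(w,N)|\leq3^{-m}$ for all $m\geq1$,
$|w-1|=\frac12$ and $\Re N>N_1$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$, and let $\sigma$ be large in terms of $\delta$. Given
$(\beta,q)$, put $J=\{i:\tau_i\geq\delta\}$. Each window contains at most
$P=2\sL/\delta$ sites of $J$. Set $r=(P|N|)^{-1/2}$. Let $J'$ consist of those
$i\in J$ that lie in a weak window and have $\beta_i\leq r/4$. If $\Delta$ is
supported in $J'$ and $|\Delta_i|\leq r$, then
\[
 \Delta_I\leq Pr\leq\theta^2\varepsilon,\qquad
 |N|\sum_I\Delta_I^2\leq|N|Pr^2m=m.
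\]

Fix $E$ disjoint from $J'$. The terms of $F_N(\zeta_N\beta,q)$ indexed by
$E\cup E'$, with $E'\subset J'$, form a mixed difference of the function of
$\Delta$ in \eqref{eq:key}, with increments $\zeta_N\beta_i$. The branches of
the logarithm agree, since they are continuous and are real when $\zeta=1$ and
$q=e^{-\tau}$. By Cauchy's formula, the mixed difference is at most
$\prod_{i\in J'}(4\beta_i/r)$ times the supremum over the polydisc.

Let $I(i)$ be the window containing $i$. For $i\in J\setminus J'$ we have
$M_{I(i)}>r/4$. Using $x\leq|N|^{-3/4}e^{|N|^{3/4}x}$ and \eqref{eq:windows},
we obtain
\[
 \prod_{i\in J'}\frac{4\beta_i}r
 \leq\prod_{i\in J}\frac{4\min(1,M_{I(i)})}r
 \leq\bigl(4P^{1/2}|N|^{-1/4}\bigr)^{|J|}e^{P|N|^{3/4}\cM}
 \leq\delta^{|J|}e^{c_0|N|D_E}.
\]
Therefore
\[
 |F_N(\zeta_N\beta,q)|\leq(C\delta)^m\prod_{i:\,\tau_i<\delta}\delta^{-1}
 \sum_Ee^{-c_0|N|D_E-\sigma\Phi_E/2}.
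\]
Lemma~\ref{lem:integral} with $\lambda=|N|$ gives $|c_m|\leq(C\delta)^m$, where
$C$ does not depend on $\delta$. It remains to choose $\delta$ small.
\end{proof}

Each term also has an expansion with factorial remainder on the whole
half-plane.

\begin{proposition}\label{prop:terms}
There are coefficients $c_{m,k}(w)$, vanishing for $k<m/2$, such that
\[
 \Big|c_m(w,N)-\sum_{k<K}c_{m,k}(w)N^{-k}\Big|\leq C^{m+K}K!\,|N|^{-K}
\]
for all $m,K\geq1$, $|w-1|=\frac12$ and $\Re N>N_1$.
\end{proposition}

\begin{proof}
We treat each of the $2^m$ sets $E$ separately. The empty set contributes
$\pm1$. Let $E\ne\varnothing$, put $p=\ell|E|$, and let $\varepsilon_1$ be a
small constant. Where $|\beta^E|>\varepsilon_1$, \eqref{eq:windows} gives
$D_E\geq\varepsilon_1/9$. By \eqref{eq:key} and Lemma~\ref{lem:integral}, this
region contributes at most $C^me^{-c|N|}\leq C^{m+K}K!\,|N|^{-K}$.

In the remaining region, each variable outside $E$ integrates to one. Write
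$\zeta_N\beta^E=\omega u$, with $u$ in the unit simplex. We obtain the
integral, against a Dirichlet probability distribution in $u$ and against
$\nu_w^{\otimes(m-1)}$, of
\[
 \frac{N^p}{\Gamma(p)}\int_0^{\zeta_N\varepsilon_1}
 \omega^{p-1}e^{-Ns(\omega)}d\omega,\qquad
 s(\omega)=\omega-\log W(\omega u,q).
\]
The operators $q_j^{S_1}$ are contractions fixing the constants, and $\cos x$
has mean zero. Hence $|W(\omega u,q)-1|\leq e^{|\omega|}-1-|\omega|$, and
$s(\omega)=\omega+O(\omega^2)$ uniformly in $m$, $u$ and $q$. We can therefore
invert $s$ on a disc $|s|\leq r_0$ of absolute radius, and the last integral
becomes
\[
 \frac{N^p}{\Gamma(p)}\int_0^{s_1}s^{p-1}A(s)e^{-Ns}ds,\qquad
 A(s)=\Big(\frac{\omega(s)}s\Big)^{p-1}\omega'(s)=\sum_kA_ks^k ,
\]
with $|A|\leq2^p$ on the disc. Here
$s_1=\zeta_N\varepsilon_1(1+O(\varepsilon_1))$. For small $\varepsilon_1$ we
have $|s_1|\leq r_0/2$ and $\Re(Ns_1)\geq\theta|Ns_1|/4$.

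On the ray through $s_1$, Cauchy's inequalities give
\[
 \Big|A(s)\mathbf 1_{|s|\leq|s_1|}-\sum_{k<K}A_ks^k\Big|\leq C^{p+K}|s|^K.
\]
Integration along this ray produces the terms
$A_k\Gamma(p+k)\Gamma(p)^{-1}N^{-k}$, whose coefficients do not depend on
$\zeta_N$. The error is at most
\[
 C^{p+K}\frac{\Gamma(p+K)}{\Gamma(p)}|N|^{-K}\leq(2C)^{p+K}K!\,|N|^{-K}.
\]
The measure $\nu_w^{\otimes(m-1)}$ has total variation at most $C^m$, so the
estimate follows. The vanishing of $c_{m,k}$ for $k<m/2$ follows from
\eqref{eq:cm} at integer $N$.
\end{proof}

Call a holomorphic function $f$ on a half-plane $\Re N>N_1>0$ \emph{Gevrey} if
there are $f_k$ and $C$ such that
\[
 \Big|f(N)-\sum_{k<K}f_kN^{-k}\Big|\leq C^{K+1}K!\,|N|^{-K}
 \qquad(K\geq0,\ \Re N>N_1).
\]
The Nevanlinna--Sokal theorem \cite{Sokal} states that $B(s)=\sum f_ks^k/k!$
then converges near zero and continues to a neighbourhood of $[0,\infty)$ with
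at most exponential growth, and that $f(N)=N\int_0^\infty e^{-Ns}B(s)\,ds$ on
the half-plane.

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
\emph{Step (a): summation over $m$.}
By Proposition~\ref{prop:decay}, the series $\cG(w,\cdot)$ converges uniformly
on $\Re N>N_1$. Fix $K\geq1$. By Proposition~\ref{prop:terms}, the terms with
$m\leq2K$ have total remainder at most $C^KK!\,|N|^{-K}$. The terms with $m>2K$
contribute no coefficient of order less than $K$. For such a term put
$k=\lceil m/2\rceil$. The same proposition, at order $k$, gives
\[
 |w^{m-1}c_m|\leq C_1^kk!\,|N|^{-k}.
\]
These bounds decrease by a factor of at least two at each step while
$k\leq|N|/(2C_1)$, so that range contributes at most $2C_1^KK!\,|N|^{-K}$. For
larger $k$ we use $|w^{m-1}c_m|\leq2^{-m}$, and the sum is at most
$Ce^{-c|N|}\leq C^KK!\,|N|^{-K}$. Thus $\cG(w,\cdot)$ is Gevrey, uniformly in
$w$, with zero constant term. Since $(K+1)!\leq2^KK!$, the functions $\cJ_0$
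and $\cJ_1$ in \eqref{eq:J} are Gevrey.

\smallskip\noindent\emph{Step (b): the quotient.}
By Lemma~\ref{lem:quotient}, the constant term of $\cJ_0$ is $-\ell^2/2$. Hence
$f=\cJ_1/\cJ_0$ is holomorphic and bounded on a smaller half-plane. Let $f^{(K)}$
be the quotient of the partial sums of $\cJ_1$ and $\cJ_0$ with $K$ terms. The
coefficients of these sums are bounded by $C^{k+1}k!$. So $f^{(K)}$ is a
holomorphic function of $1/N$ on the full disc $|1/N|\leq c/K$, bounded
uniformly in $K$. Its first $K$ Taylor coefficients are those of the formal
quotient, and the $k$th is at most $C(K/c)^k$.

For $|N|\geq2K/c$, both $f-f^{(K)}$ and the Taylor remainder of $f^{(K)}$ are
at most $C^KK^K|N|^{-K}$. For $|N|<2K/c$, the same bound holds for $f$ and for
its partial sum separately. Since $K^K\leq e^KK!$, the function $f$ is Gevrey.

\smallskip\noindent\emph{Step (c): identification.}
By Lemma~\ref{lem:quotient}, $f(N)=C_\ell(N)/(2N)^\ell$ at all large integers.
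Proposition~\ref{prop:expansion} and the uniqueness of asymptotic expansions
give $f_k=a_k(\ell)$. This proves \eqref{eq:gevrey}, and the Nevanlinna--Sokal
theorem gives \eqref{eq:borel}.
\end{proof}

\section{Scope and further questions}

The threshold $N_0(\ell)$ in Theorem~\ref{thm:borel} has not been computed. In
view of \cite{Alpay,LizamaLow}, it is natural to ask whether \eqref{eq:borel}
holds for $\ell=1$ in every dimension $N\geq9$. We expect the series
$\sum a_k(\ell)N^{-k}$ to diverge, as it does for the spherical model
\cite{GerberFisher}, but we have not proved this. The analogous problem for
powers of the Dirichlet Laplacian on $\Z^N\setminus\{0\}$, also raised in
\cite{Lizama}, is not treated here.

\appendix

\section{The first shell and the first coefficients}

\subsection{Proof of Lemma~\ref{lem:laplace}}\label{app:laplace}

Put $\alpha=\ell/N$ and $h(\beta)=\beta(1-\sm(\beta))$. Bessel's equation gives
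$\sm'=1-\sm/\beta-\sm^2$, and hence $h'=1-h(1+\sm)$. So $h'>0$ wherever
$h\leq\frac12$. The power series of $I_0$ and $I_1$ give $\sm(\beta)<\beta/2$,
so $h(1)>\frac12$. Consequently $h$ increases from $0$ to $\frac12$ on an
interval $[0,\beta_*]$ with $\beta_*<1$, and stays above $\frac12$ afterwards.
Thus $\beta_0$ is unique and $\alpha\leq\beta_0\leq2\alpha$. By compactness,
$\sm'(\beta_0)$ and $d=h'(\beta_0)/(1-\sm(\beta_0))$ are bounded below, and
\begin{equation}\label{eq:slope}
 \frac{h(\beta)-h(\beta_0)}{\beta-\beta_0}\geq c\qquad(0\leq\beta\leq2).
\end{equation}
Below, $\sm$ and $\sm'$ without an argument are evaluated at $\beta_0$.

The identity
$\rho^{-\ell}=N^\ell\Gamma(\ell)^{-1}\int_0^\infty\beta^{\ell-1}e^{-\beta N\rho}d\beta$
exhibits the probability density $\rho^{-\ell}/g_\ell$ as a mixture. Given
$\beta$, the coordinates are independent, with density
$e^{\beta\cos x}/I_0(\beta)$. The variable $\beta$ has density proportional to
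$\beta^{\ell-1}(e^{-\beta}I_0(\beta))^N$. Since $\cE[f]/g_\ell$ is the variance
of $f$ in this mixture,
\begin{equation}\label{eq:mixture}
 \frac{g_{\ell-1}}{g_\ell}=1-\E\sm(\beta),\qquad
 \frac\Lambda{g_\ell}=2\E\sm'(\beta)+2N\operatorname{Var}\sm(\beta).
\end{equation}
On unit vectors of the other two components of the first shell, $\cE/g_\ell$
equals $2\E\sm'(\beta)$ and $2\E[\sm(\beta)/\beta]$.

Substitute $\beta=\beta_0y$, and for $0\leq t\leq1$ set
\[
 r(y)=\alpha^{-2}\Big(\log\frac{I_0(\beta_0y)}{I_0(\beta_0)}-\beta_0\sm\,(y-1)\Big),
 \qquad\chi_t(y)=y-1-\log y-t\alpha r(y).
\]
Then
\[
 g_\ell=(1-\sm)^{-\ell}\bigl(e^{-\beta_0\sm}I_0(\beta_0)\bigr)^N\,
 \frac{\ell^\ell e^{-\ell}}{\Gamma(\ell)}\int_0^\infty e^{-\ell\chi_1(y)}\frac{dy}y .
\]
The function $r$ is non-negative and has a double zero at $y=1$. Its
derivatives of each order at least two are uniformly bounded, and
$\alpha r''(1)=1-d$. Moreover $y\chi_1'(y)=h(\beta_0y)/\alpha-1$. By
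\eqref{eq:slope},
\[
 \chi_t(y)\geq\chi_1(y)\geq c(y-1-\log y)\qquad(0<y\leq2/\beta_0).
\]
For $y\geq2/\beta_0$ we have $\ell y\chi_1'\geq N/2-\ell\geq\frac12$. This
range therefore contributes at most $2e^{-\ell\chi_1(2/\beta_0)}\leq2e^{-cN}$
to the integral.

Write
$[a]_t=\ell^\ell e^{-\ell}\Gamma(\ell)^{-1}\int_0^{2/\beta_0}a\,e^{-\ell\chi_t}dy/y$
and $d_t=\chi_t''(1)=1-t(1-d)$. For amplitudes with uniform polynomial bounds
on their derivatives, Laplace's method gives
\[
 [a]_t=a(1)d_t^{-1/2}+O(\ell^{-1}),\qquad
 [a]_t=\frac{a''(1)}{2\ell}d_t^{-3/2}+O(\ell^{-2})\quad\text{if }a(1)=a'(1)=0,
\]
uniformly in $t$, $\alpha$ and $\ell\geq1$. Hence
\[
 \frac d{dt}[1]_t=\ell\alpha[r]_t=\frac{1-d}2d_t^{-3/2}+O(N^{-1}).
\]
As $[1]_0=1+O(e^{-cN})$, we obtain $[1]_1=d^{-1/2}+O(N^{-1})$. This is the
formula for $g_\ell$.

Let $H(\beta)$ be one of the bounded functions $\sm(\beta)$, $\sm'(\beta)$,
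$\sm(\beta)/\beta$. Using the amplitude $(H(\beta_0y)-H(\beta_0))/\beta_0$ and
its square, we find
\[
 \E H(\beta)=H(\beta_0)+O(N^{-1}),\qquad
 N\operatorname{Var}\sm(\beta)=\frac{N\beta_0^2\sm'^2}{\ell d}+O(N^{-1})
 =\frac{1-d}d\,\sm'+O(N^{-1}).
\]
With \eqref{eq:mixture}, this proves the formulas for $g_{\ell-1}$ and
$\Lambda$. Finally, $\sm'/d-\sm'\geq c\alpha$. Since
$2\sm<\beta_0\leq\beta_*<1$, we also have
\[
 \frac{\sm'}d-\frac\sm{\beta_0}
 =\frac{\beta_0(1-\sm^2)-2\sm+\sm^2}{\beta_0d(1-\sm)}
 \geq\frac{\sm^2(1-2\sm)}{\beta_0}\geq c\alpha .
\]
These two inequalities give the last assertion of the lemma. \qed

\subsection{First steps of the recursion}

For $\ell=1$, equation \eqref{eq:recursion} reads
$(1-\widehat z/s_\lambda)y=Xy$. At $t=0$ we get $y(3)=\frac32$,
$y(2,1,1)=\frac{188}5$ and $y(1,1,1,1,1)=600$, and further
\begin{align*}
 y(1,1,1,1)&=96+1728t+\cdots,& y(2,1)&=\tfrac{20}3+\tfrac{668}9t+\cdots,\\
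 y(1,1,1)&=18+198t+\tfrac{10176}5t^2+\cdots,&
 y(2)&=\tfrac43+\tfrac{64}9t+\tfrac{610}9t^2+\cdots,\\
 y(1,1)&=4+20t+\tfrac{436}3t^2+\tfrac{66848}{45}t^3+\cdots.
\end{align*}
Since $\widehat z=1-t(1-2t)y(1,1)-t^2y(2)$,
\[
 C_1(N)=2N-4-\frac{20}{3N}-\frac{253}{9N^2}-\frac{28409}{180N^3}+O(N^{-4}),
\]
in agreement with \cite{Lizama,LizamaBG}.

For $\ell=2$, put $\tilde y=2y-Xy$. The recursion becomes
$(1-\widehat z/s_\lambda^2)y=X\tilde y$, and it gives
\[
 \tilde y(1,1)=\tfrac{26}3+\tfrac{3065}{108}t+\tfrac{393419}{1944}t^2+\cdots,\qquad
 \tilde y(2)=\tfrac{49}{15}+\tfrac{60043}{5400}t+\cdots.
\]
Substitution into $\widehat z=1+t-t(1-2t)\tilde y(1,1)-t^2\tilde y(2)$ yields
\eqref{eq:C2}. Its first three terms are those of \eqref{eq:three}.

\begin{thebibliography}{99}

\bibitem{Alpay} N.~Alpay, \emph{Sharp discrete Hardy constants in low
dimensions}, arXiv:2610.05421 (2026).

\bibitem{DaviesHinz} E.~B. Davies and A.~M. Hinz, \emph{Explicit constants for
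Rellich inequalities in $L_p(\Omega)$}, Math. Z. \textbf{227} (1998), 511--523.

\bibitem{GerberFisher} P.~R. Gerber and M.~E. Fisher, \emph{Critical
temperatures of classical $n$-vector models on hypercubic lattices}, Phys.
Rev. B \textbf{10} (1974), 4697--4703.

\bibitem{Graham} B.~T. Graham, \emph{Borel-type bounds for the self-avoiding
walk connective constant}, J. Phys. A \textbf{43} (2010), 235001;
arXiv:0911.5163.

\bibitem{Gupta2023} S.~Gupta, \emph{Hardy and Rellich inequality on lattices},
Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No.~81.

\bibitem{Gupta2026} S.~Gupta, \emph{Sharp asymptotics for higher-order Hardy
constants on lattices}, arXiv:2607.15181 (2026).

\bibitem{HuangYe} X.~Huang and D.~Ye, \emph{Asymptotically sharp Hardy--Rellich
inequalities on lattices}, arXiv:2607.23057 (2026).

\bibitem{KapitanskiLaptev} L.~Kapitanski and A.~Laptev, \emph{On continuous and
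discrete Hardy inequalities}, J. Spectr. Theory \textbf{6} (2016), 837--858.

\bibitem{LeeYang} T.~D. Lee and C.~N. Yang, \emph{Statistical theory of
equations of state and phase transitions. II. Lattice gas and Ising model},
Phys. Rev. \textbf{87} (1952), 410--419.

\bibitem{Lizama} C.~Lizama, \emph{Three-term asymptotics for discrete
Hardy--Rellich constants in high dimension}, arXiv:2608.30888 (2026).

\bibitem{LizamaLow} C.~Lizama, \emph{Sharp discrete Hardy constants in
dimensions three and four and strict upper bounds from dimension nine},
arXiv:2608.30831 (2026).

\bibitem{LizamaBG} C.~Lizama, \emph{A discrete Baras--Goldstein theorem and the
sharp lattice Hardy threshold}, arXiv:2611.35379 (2026).

\bibitem{NewmanWu} C.~M. Newman and W.~Wu, \emph{Lee--Yang property and
Gaussian multiplicative chaos}, Comm. Math. Phys. \textbf{369} (2019),
153--170; arXiv:1708.08820.

\bibitem{Sokal} A.~D. Sokal, \emph{An improvement of Watson's theorem on Borel
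summability}, J. Math. Phys. \textbf{21} (1980), 261--263.

\bibitem{Yafaev} D.~Yafaev, \emph{Sharp constants in the Hardy--Rellich
inequalities}, J. Funct. Anal. \textbf{168} (1999), 121--144.

\end{thebibliography}

\end{document}
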